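# Order-Independent Backstepping Synchronization of Fractional Order Coullet Systems with Mismatched Parameters and Mismatched Orders

Claude

*Autonomous unpublished manuscript*

**Abstract:** Synchronization of two fractional order Coullet systems is studied when all coefficients and all derivative orders are unknown and may differ. A single-input backstepping law is proposed. It is memoryless, contains no fractional operator, and receives only the first state of the master. The analysis covers smooth Caputo strict-feedback systems of any dimension, with unknown nonlinearities and unknown incommensurate orders in $(0,1]$. From every initial state, the states and the input remain bounded. The output error stays below a prescribed bound of order $\exp(-t^\beta)$, for any chosen $\beta\in(0,1)$. Every exponential rate is available if a lower bound on the orders is known. For a bounded, nonconvergent Coullet master, complete synchronization is possible exactly when the first two orders of master and slave agree. The same law then achieves it, and the remaining errors have the smallest algebraic tails that any input can produce.

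*Keywords*: Fractional order differential equations, Chaos, Coullet system, Synchronization, Backstepping, Unknown order, Funnel control.

## 1. INTRODUCTION

Derivatives of non-integer order describe systems with memory. Chaotic motion has been reported in fractional versions of the Chua (Hartley et al., 1995), Rössler (Li and Chen, 2004) and Arneodo (Lu, 2005) systems. In the synchronization problem, a slave system must be steered onto the motion of such a master, usually without an accurate model of either.

Backstepping is a natural method when only one input is available. Shahiri et al. (2012) gave an adaptive backstepping law for the fractional Coullet pair with three unknown coefficients. That law needs the cubic coefficient, the common order and the whole master state, and it applies fractional operators to measured signals. Prescribed performance synchronization has been studied with one input for each state (Liu et al., 2015).

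Other designs treat general strict-feedback systems (Wei et al., 2015; Liu et al., 2017). Their common difficulty is that no finite chain rule gives the Caputo derivative of a virtual control. Sheng et al. (2019) allow incommensurate orders, and use fractional derivatives of the reference and of the virtual controls in a discontinuous law. Li et al. (2020) use a smooth law for a commensurate order, and assume that the error made by the ordinary chain rule is bounded. These two works are the closest to the present one. Both state global asymptotic tracking. Both need the orders and the form of the nonlinearities, and neither gives a rate.

For integer order systems, funnel control (Ilchmann et al., 2002) needs no model. The recursion used below follows Bechlioulis and Rovithakis (2014), whose error bounds do not tend to zero. Vanishing bounds appear in (Lee and Trenn, 2019; Berger et al., 2021). In the latter work they require measured derivatives of the output and of the reference. Recent designs reach zero error by adding an integral of the sign of the error (Cao et al., 2026; Gkesoulis et al., 2026). These results do not cover fractional dynamics.

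In this paper, one memoryless law is shown to give global tracking at a prescribed vanishing rate, with bounded input, for a whole class of fractional strict-feedback systems. It needs no orders, no nonlinearities and no derivative of any signal. To the best of the author's knowledge, no earlier law has these properties. The gains grow at separated rates, an idea familiar from singular perturbation design (Kokotović et al., 1986). The new step is a Hölder estimate showing that the virtual controls stay regular while the gains diverge. It replaces both the chain rule and Barbalat's lemma.

Section 2 collects the basic estimates and describes the Coullet pair. Section 3 proves the tracking theorem and applies it to synchronization. Section 4 works out three cases, and Section 5 concludes.

## 2. FRACTIONAL ORDER COULLET SYSTEM

Some properties of fractional order equations are needed first.

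### 2.1. Regularity analysis of fractional order systems

Put $\omega_q(t)=t^{q-1}/\Gamma(q)$ for $t>0$, with $\omega_q=0$ at the poles of $\Gamma$, and put $I^qF=\omega_q*F$ for $q>0$. For $0<q\le1$, the Caputo equation $D^qv=F$ on $[0,T]$ means that $F$ is bounded and left continuous and that $v=v(0)+I^qF$. For $t<0$ set $v(t)=v(0)$ and $F(t)=0$.

Write $\Delta_hv(t)=v(t)-v(t-h)$. For $q<1$ and $t>0$, Marchaud's formula holds:

$$F(t)=c_q\lim_{\varepsilon\downarrow0}\int_\varepsilon^\infty \Delta_\tau v(t)\,\tau^{-1-q}d\tau,\qquad c_q=\frac{q}{\Gamma(1-q)}.\tag{1}$$

Indeed, the truncated expression equals $\int_0^\infty\mathcal K(\tau)F(t-\varepsilon\tau)d\tau$, where $\mathcal K\ge0$ has integral one (Samko et al., 1993, Section 6.1). Dominated convergence gives (1); see also (Webb, 2025).

On an interval $J$, let $\|v\|_{0,J}=\sup_J|v|$. For $s=l+\theta$, with an integer $l\ge0$ and $0<\theta\le1$, let

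$$\|v\|_{s,J}=\sum_{j=0}^l\|v^{(j)}\|_{0,J}+\sup_{0<|t-t'|\le1}\frac{|v^{(l)}(t)-v^{(l)}(t')|}{|t-t'|^\theta}.$$

The following facts are standard (Hörmander, 1976, Appendix A; DeVore and Lorentz, 1993, Chapter 2). The constants depend on $J$ only through a lower bound on its length. A difference $\Delta_h^mv(t)$ is taken where $[t-mh,t]\subset J$.

- **(H1)** $\|v\|_{\theta s}\le C\|v\|_0^{1-\theta}\|v\|_s^\theta$ for $0\le\theta\le1$.
- **(H2)** $\|vw\|_s\le C(\|v\|_0\|w\|_s+\|v\|_s\|w\|_0)$. If $v$ takes values in a fixed compact convex set on which $G(t,\cdot)$ has derivatives in all variables, including $t$, uniformly bounded up to order $\lceil s\rceil$, then $\|G(\cdot,v(\cdot))\|_s\le C(1+\|v\|_s)$.
- **(H3)** $\|\Delta_h^mv\|_s\le Ch^{s'}\|v\|_{s+s'}$ for $s\ge0$, $0\le s'\le m$ and $0<h\le1$.
- **(H4)** If $v$ is continuous, $0<s<m$, $s$ is not an integer and $h_0>0$ is fixed, then $\|v\|_s\le C\big(\|v\|_0+\sup_{0<h\le h_0}h^{-s}\|\Delta_h^mv\|_0\big)$.

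Next the recent past is separated from the remote past. Fix $\ell\in(0,1]$ and a smooth $\chi:\mathbb R\to[0,1]$ that equals $1$ on $(-\infty,\ell/2]$ and $0$ on $[\ell,\infty)$. For $q<1$ define

$$L_qv(t)=c_q\lim_{\varepsilon\downarrow0}\int_\varepsilon^\ell\Delta_\tau v(t)\,\chi(\tau)\,\tau^{-1-q}d\tau,\tag{2}$$

and let $L_1$ be the left derivative. These operators are linear and commute with $\Delta_h$. Part (a) below is a form of the extremum principle of Luchko (2009).

**Lemma 1.** Let $0<q\le1$.

(a) If $v\le w$ on $[t-\ell,t]$ and $v(t)=w(t)$, then $L_qv(t)\ge L_qw(t)$ whenever both exist. Moreover, $|L_qv(t)|\le C\|v\|_{s,[t-\ell,t]}$ for each $s>q$, and $|L_qw(t)|\le C\sup_{[t-\ell,t]}|w'|$ for $w\in C^1$.

(b) If $D^qv=F$ on $[0,T]$, then $L_qv=F+R_qv$ on $[\ell,T]$, where

$$\|R_qv\|_{s,J}\le C(\|v\|_{s,J}+\|v\|_{0,[0,T]})\qquad(s\ge0,\ J\subset[\ell,T]).$$

(c) Let $D^qv=F$ on $[0,T]$, $0\le t_0<t_1<t_2\le T$, $s\ge0$ and $0\le s'<s+q$. Then

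$$\|v\|_{s',[t_1,T]}\le C\big(\|F\|_{s,[t_0,T]}+\|F\|_{0,[0,T]}+\|v\|_{0,[0,T]}\big).$$

None of the constants depends on $T$.

**Proof.** Part (a) follows directly from the definition.

In (b), $R_1=0$. For $q<1$, (1) gives $R_qv=W*v-(\int W)v$ with $W(\tau)=c_q(1-\chi(\tau))\tau^{-1-q}$, the convolution being taken over $\mathbb R$. The kernel $W$ and all its derivatives are integrable, which gives the bound.

In (c), we may increase $s'$ and assume that it is not an integer. Take a cutoff $\tilde\chi$ like $\chi$, with $\ell$ replaced by $(t_1-t_0)/2$, and write

$$v=v(0)+(\tilde\chi\omega_q)*F+((1-\tilde\chi)\omega_q)*F.$$

We have $\|\Delta_h(\tilde\chi\omega_q)\|_{L^1}\le Ch^q$, and every derivative of positive order of $(1-\tilde\chi)\omega_q$ is integrable. Take an integer $m\ge s$. For small $h$ and $t\in[t_1,T]$, (H3) gives

$$|\Delta_h^{m+1}v(t)|\le Ch^{s+q}\|F\|_{s,[t_0,T]}+Ch^{m+1}\|F\|_{0,[0,T]}.$$

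Now (H4) gives the result. □

### 2.2. Mismatched fractional order Coullet systems

The master is

$$\begin{cases}D^{p_1}x_1=x_2\\ D^{p_2}x_2=x_3\\ D^{p_3}x_3=cx_3+bx_2+ax_1+dx_1^3,\end{cases}\tag{3}$$

with $d\ne0$, and the slave is

$$\begin{cases}D^{q_1}y_1=y_2\\ D^{q_2}y_2=y_3\\ D^{q_3}y_3=\tilde cy_3+\tilde by_2+\tilde ay_1+\tilde dy_1^3+gu+\delta(t).\end{cases}\tag{4}$$

The six orders in $(0,1]$, the eight coefficients, the constant $g>0$ and the bounded, left continuous disturbance $\delta$ are all unknown. The error is $e=y-x$. As in (Shahiri et al., 2012), the master trajectory is assumed to be bounded on $[0,\infty)$.

**Lemma 2.** Every derivative of $x$ is bounded on $[t_0,\infty)$, for each $t_0>0$.

**Proof.** Suppose that $\|x\|_{s,[t_0,\infty)}<\infty$ for all $t_0>0$, which is true for $s=0$. By (H2), the same holds for the right side of (3). Lemma 1(c) then allows $s$ to be replaced by $s+\frac12\min_jp_j$. Repeating this step proves the lemma. □

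## 3. BACKSTEPPING CONTROL OF FRACTIONAL ORDER CHAOTIC SYSTEMS

The control law does not use the particular form of (4). It is therefore analysed for a general strict-feedback system first.

### 3.1. Tracking for strict-feedback systems with unknown orders

Write $\bar y_i=(y_1,\dots,y_i)$ and consider

$$\begin{cases}D^{q_i}y_i=f_i(t,\bar y_i)+g_i(t,\bar y_i)\,y_{i+1},& 1\le i<n,\\ D^{q_n}y_n=f_n(t,\bar y_n)+g_n(t,\bar y_n)\,u+\delta(t),\end{cases}\tag{5}$$

with $q_i\in(0,1]$ and $\delta$ as before. The output $y_1$ has to follow a reference $r(t)$.

**(A1)** The functions $f_i,g_i$ are continuous and locally Lipschitz in $\bar y_i$. For every bounded set $S$, they are bounded on $[0,\infty)\times S$, and $g_i$ has a positive lower bound there. For $i<n$, their derivatives up to order $n+1$ are continuous and bounded on $[t_0,\infty)\times S$, for each $t_0>0$. The reference is continuous and bounded on $[0,\infty)$, and its first $n+1$ derivatives are bounded on each $[t_0,\infty)$.

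No growth condition is imposed, and none of these bounds is known to the controller. Define

$$N(\zeta)=\zeta\left(1+\frac{\max\{4\zeta^2-1,0\}^3}{1-\zeta^2}\right),\qquad|\zeta|<1.$$

This is an odd, increasing $C^2$ bijection onto $\mathbb R$, and $N(\zeta)=\zeta$ for $|\zeta|\le1/2$. Since $N(\zeta)/\zeta$ is nondecreasing on $(0,1)$, we have $N'(\zeta)\ge N(\zeta)/\zeta\ge1$ there. The control law is

$$\alpha_0=r,\qquad z_i=y_i-\alpha_{i-1},\qquad\alpha_i=-\varphi_i(t)\,N\big(\varphi_i(t)z_i\big)\quad(1\le i\le n),\qquad u=\alpha_n.\tag{6}$$

Thus the gain of loop $i$ is $\varphi_i^2$, and it is raised further when $|z_i|$ approaches $1/\varphi_i$. The design functions satisfy the following condition.

**(A2)** Each $\varphi_i$ is continuous on $[0,\infty)$, of class $C^{n+1}$ on $(0,\infty)$, and $\varphi_i(0)=0$. On each $[t_0,\infty)$ with $t_0>0$, it has a positive lower bound and $|\varphi_i^{(l)}|\le C\varphi_i$ for $l\le n+1$.

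As in funnel control, $\varphi_i(0)=0$ makes every initial state admissible. Two kinds of gains are considered.

**(G1)** All $\varphi_i$ are bounded.

**(G2)** All $\varphi_i$ tend to infinity. For each $j<n$ there is $\kappa_j>(q_{j+1}+\dots+q_n)/q_j$ such that $(\varphi_1\cdots\varphi_j)^{2\kappa_j}/\varphi_{j+1}$ is bounded on $[1,\infty)$.

The choice

$$\varphi_i(t)=\exp(t^{\beta_i})-1,\qquad0<\beta_1<\dots<\beta_n\le1,\tag{7}$$

satisfies (A2) and (G2) **for all orders at once**. If a bound $q_i\ge q_*>0$ is known, one can instead take

$$\varphi_i(t)=e^{\mu_it}-1,\qquad\mu_1>0,\qquad\mu_{j+1}>2(n-j)(\mu_1+\dots+\mu_j)/q_*.\tag{8}$$

**Theorem 1.** Assume (A1), (A2), and either (G1) or (G2). For every $y(0)\in\mathbb R^n$, the closed loop (5), (6) has a unique solution on $[0,\infty)$. The state $y$ and the input $u$ are continuous and bounded, and

$$|y_1(t)-r(t)|<1/\varphi_1(t)\qquad\text{for all }t>0.\tag{9}$$

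Moreover, $\|y_j\|_{s,[1,\infty)}<\infty$ whenever $0\le s<q_j+\dots+q_n$.

**Proof.** The law (6) is defined on the set $\Omega$ of points $(t,y)$ at which, successively, $\varphi_i|z_i|<1$ for all $i$. This set is relatively open and contains $\{0\}\times\mathbb R^n$. The closed loop is a Volterra system with continuous forcing and a continuous nonlinearity that is locally Lipschitz in $y$. It therefore has a unique maximal solution in $\Omega$, on an interval $[0,t^*)$ (Gripenberg et al., 1990, Chapter 12).

Take $\ell=\min\{1,t^*/8\}$ in (2), and write $L_j=L_{q_j}$. Put $y_{n+1}=u$ and $z_{n+1}=0$, so that $y_{j+1}=\alpha_j+z_{j+1}$ for $0\le j\le n$. Every $z_j$ is bounded on $[0,t^*)$, because $|z_j|<1/\varphi_j$. In particular, $y_1$ is bounded.

We fix $i\le n$, assume that $y_1,\dots,y_i$ are bounded on $[0,t^*)$, and prove that $y_{i+1}$ is bounded.

*Step 1. Notation.* For $j\le i$, the function $\gamma_j(t)=g_j(t,\bar y_j(t))$ lies between two positive constants. For $1\le j<i$, the function $\alpha_j$ is bounded. Since $|N(\varphi_jz_j)|=|\alpha_j|/\varphi_j$, it follows that $\varphi_jz_j$ stays in a compact subset of $(-1,1)$. There are two cases.

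- *Case I:* $t^*<\infty$, or (G1) holds. All $\varphi_j$ are then bounded on $[0,t^*)$. Put $t_0=\ell$.
- *Case II:* $t^*=\infty$ and (G2) holds. Then $\ell=1$, and $\varphi_jz_j\to0$ for $j<i$. Choose $t_0\ge1$ such that $\varphi_j|z_j|\le1/2$ for $t\ge t_0$ and $j<i$.

For $T\in[t_0+3\ell,t^*)$ put

$$J=[t_0,T],\qquad M=1+\max_{[0,T]}|y_{i+1}|.$$

Norms are taken on $J$ unless another interval is shown. Constants $C$ may depend on the solution, but never on $T$ or on the parameters $h,\eta$ used below. The aim is to prove $M\le CM^\rho$ with $\rho<1$.

For a small $\varepsilon\in(0,\min_jq_j)$ define

$$\sigma_j=\sum_{l=j}^i(q_l-\varepsilon)\quad(1\le j\le i+1),\qquad s_j=\sum_{l=j+1}^i(q_l+\varepsilon)\quad(0\le j<i).$$

Thus $\sigma_{i+1}=0$. Take $\varepsilon$ so small that the $s_j$ are not integers, $s_0<n+1$, and $s_j<\sigma_j$ for $1\le j<i$. In Case II require also that

$$s_j/(\sigma_j-s_j)\le\kappa_j\qquad(1\le j<i).\tag{10}$$

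This is possible, since the left side tends to $(q_{j+1}+\dots+q_i)/q_j<\kappa_j$ as $\varepsilon\to0$. Let $\rho=\max_{1\le j<i}s_j/\sigma_j<1$, with $\rho=0$ if $i=1$.

*Step 2. Regularity supplied by the plant.* Let $\bar q=\min_jq_j-\varepsilon$. We show, by induction on $\nu=0,1,\dots$, that

$$\|y_j\|_{\min\{\sigma_j,\nu\bar q\},[t_1,T]}\le CM\qquad(j\le i)$$

for each fixed $t_1\in(0,t_0]$. The case $\nu=0$ is the boundedness of $\bar y_i$.

The right side of the $j$-th equation of (5) is bounded by $CM$ on $[0,T]$. Its norm of order $\min\{\sigma_{j+1},\nu\bar q\}$ on $[t_1/2,T]$ is also at most $CM$. For $j=i$ this holds because $\sigma_{i+1}=0$. For $j<i$ it follows from (H2) and the induction hypothesis, because $\bar y_{j+1}$ is bounded. Since

$$\min\{\sigma_j,(\nu+1)\bar q\}\le\min\{\sigma_{j+1},\nu\bar q\}+q_j-\varepsilon,$$

Lemma 1(c) completes the induction. Taking $\nu$ large and then using (H1), we get

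$$\|y_j\|_{\sigma_j}\le CM\quad(j\le i),\qquad\|y_l\|_{s_j}\le CM^\rho\quad(l\le j<i).\tag{11}$$

Put $E_j=f_j(t,\bar y_j)+R_{q_j}y_j$, with $\delta$ added if $j=n$. By (11), (H2) and Lemma 1(b),

$$\|E_i\|_0\le C,\qquad\|E_j\|_{s_j}+\|\gamma_j\|_{s_j}\le CM^\rho\quad(j<i).\tag{12}$$

Whenever $\|\alpha_{j-1}\|_{s_{j-1}}$ is finite, $L_j\alpha_{j-1}$ exists, because $s_{j-1}>q_j$. Lemma 1(b) then gives

$$L_jz_j=\gamma_j\alpha_j+\gamma_jz_{j+1}+E_j-L_j\alpha_{j-1}\qquad\text{on }[t_0+\ell,T].\tag{13}$$

*Step 3. Regularity of the virtual controls.* We claim that

$$\|\alpha_{i-1}\|_{s_{i-1}}\le CM^\rho.\tag{14}$$

In Case I put $s=s_{i-1}=q_i+\varepsilon<2$. For $1\le j<i$, (6) and (H2) give

$$\|\alpha_j\|_s\le C(1+\|y_j\|_s+\|\alpha_{j-1}\|_s).$$

So (14) follows from (11) and (A1).

In Case II the gains are unbounded, and the damping in (13) has to be used. We prove by induction on $j$ that

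$$\|\alpha_j\|_{s_j}\le CM^\rho\qquad(0\le j<i).\tag{15}$$

For $j=0$ this is part of (A1). Let $1\le j<i$ and assume (15) for $j-1$. Write

$$s=s_j,\quad\sigma=\sigma_j,\quad A=\|\alpha_j\|_s,\quad k_l=\varphi_l^2,\quad K_l=k_1\cdots k_l,\quad K_0=1.$$

Let $m=n+1$, $0<h\le1/m$ and $v=\Delta_h^mz_j$, defined on $[t_0+mh,T]$. By (A2), any fixed product $P$ of integer powers of the $\varphi_l$ satisfies

$$\|P\|_{n+1,U}\le CP(t)\qquad\text{for every unit interval }U\subset J\text{ and every }t\in U.\tag{16}$$

*(3a) A bound that is useful for small $h$.* On $J$ we have $\alpha_l=-k_lz_l$ for $1\le l<i$. Hence

$$z_j=\sum_{l=1}^j\frac{K_{j-1}}{K_{l-1}}\,y_l-K_{j-1}r.$$

By (11) and (16), $\|z_j\|_{\sigma,U}\le CK_{j-1}(t)M$ for $t\in U$. Therefore $A<\infty$, and (H3) gives

$$k_j(t)|v(t)|\le CK_j(t)\,M\,h^\sigma.\tag{17}$$

*(3b) A commutator bound.* Let $\gamma$ be either $\gamma_j$ or the constant $1$. The discrete Leibniz rule gives

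$$\Delta_h^m(\gamma k_jz_j)(t)-\gamma(t)k_j(t)v(t)=\sum_{l=1}^m\binom ml\Delta_h^l(\gamma k_j)(t)\,\Delta_h^{m-l}z_j(t-lh).$$

Put $\theta=l/m$. Recall that $z_j=-\alpha_j/k_j$ and that $\gamma$ and $\alpha_j$ are bounded. By (H1)–(H3), (12) and (16),

$$|\Delta_h^l(\gamma k_j)(t)|\le Ch^{\theta s}k_j(t)M^{\theta\rho},\qquad|\Delta_h^{m-l}z_j(t-lh)|\le Ch^{(1-\theta)s}k_j(t)^{-1}A^{1-\theta}.$$

Since $\theta\ge1/m$, Young's inequality gives, for each $\eta\in(0,1)$,

$$|\Delta_h^m(\gamma k_jz_j)-\gamma k_jv|\le Bh^s,\qquad B=\eta A+C_\eta M^\rho.\tag{18}$$

Here $C_\eta\ge1$ does not depend on $T$ or $h$.

*(3c) A bound from the damping.* Substitute $\alpha_j=-k_jz_j$ in (13) and apply $\Delta_h^m$. On $[t_0+2,T]$,

$$L_jv+\gamma_jk_jv=\Delta_h^mE_j-L_j\Delta_h^m\alpha_{j-1}+\Delta_h^m(\gamma_jz_{j+1})-\big[\Delta_h^m(\gamma_jk_jz_j)-\gamma_jk_jv\big].$$

The four terms on the right are estimated as follows.

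- The first is at most $CM^\rho h^s$, by (12) and (H3).
- The second is at most $Ch^s\|\alpha_{j-1}\|_{s+q_j+\varepsilon}\le CM^\rho h^s$. This uses Lemma 1(a), (H3), the identity $s+q_j+\varepsilon=s_{j-1}$ and the induction hypothesis.
- The third is at most $C/\varphi_{j+1}(t)$, by $|z_{j+1}|<1/\varphi_{j+1}$ and (16).
- The fourth is bounded by (18).

Consequently,

$$|L_jv+\gamma_jk_jv|\le Ck_jw,\qquad w=\frac{Bh^s+1/\varphi_{j+1}}{k_j}.\tag{19}$$

By (A2), $|w'|\le Cw$, with a constant independent of $B$ and $h$. Lemma 1(a) gives $|L_jw|\le C_1w$ for $t\ge t_0+1$. Since $k_j\to\infty$, there is $t_1\ge t_0+3$, independent of $T,h,\eta$, such that $\gamma_jk_j\ge2C_1$ for $t\ge t_1$.

Let $\lambda$ be the maximum of $|v|/w$ on $[t_0+mh,T]$, attained at $t$. If $t\le t_1$, apply (17) with $T=t_1$. It gives $|v(t)|\le Ch^s\le Cw(t)$, so $\lambda\le C$. If $t>t_1$, we may suppose that $v(t)=\lambda w(t)$, after changing the sign of $v$ if necessary. Lemma 1(a) gives

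$$L_jv(t)\ge\lambda L_jw(t)\ge-C_1\lambda w(t).$$

By (19), $\frac12\gamma_jk_j\lambda w\le Ck_jw$ at $t$, so again $\lambda\le C$. Thus

$$k_j|v|\le C\big(Bh^s+1/\varphi_{j+1}\big)\qquad\text{on }[t_0+mh,T].\tag{20}$$

*(3d) Combination.* Put $\theta=s/\sigma\le\rho$. Apply the inequality $\min\{X+Y,Z\}\le X+Y^{1-\theta}Z^\theta$ to (20) and (17):

$$k_j|v|\le CBh^s+C\left(\frac{K_j^{\,s/(\sigma-s)}}{\varphi_{j+1}}\right)^{1-\theta}M^\theta h^s.$$

The quotient is bounded, by (10) and (G2). Hence $k_j|v|\le CBh^s$. Now (18) with $\gamma=1$ gives $|\Delta_h^m\alpha_j|\le CBh^s$, and (H4) gives

$$A\le C(\eta A+C_\eta M^\rho).$$

Since $A$ is finite and $C$ does not depend on $\eta$, a small $\eta$ yields $A\le CM^\rho$. This proves (15), and with it (14).

*Step 4. Boundedness of $y_{i+1}$.* Let $\lambda=\max_J|\alpha_i|$ be attained at $t$. If $t\le t_0+\ell$ or $\lambda=0$, then $\lambda\le C$. Otherwise define on $J$

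$$\zeta=N^{-1}(\lambda/\varphi_i)\in(0,1),\qquad w=\zeta/\varphi_i.$$

By (6), $|z_i|\le w$ on $J$, with equality at $t$. Since $0<N(\zeta)/N'(\zeta)\le\zeta$,

$$|w'|=\frac{|\varphi_i'|}{\varphi_i^2}\left(\zeta+\frac{N(\zeta)}{N'(\zeta)}\right)\le C,$$

with a constant independent of $\lambda$.

Suppose that $z_i(t)=w(t)$; the other sign is symmetric. Then $\alpha_i(t)=-\lambda$. Lemma 1(a), together with (12), (13) and (14), gives

$$-C\le L_iw(t)\le L_iz_i(t)\le-\gamma_i(t)\lambda+CM^\rho.$$

So $\lambda\le CM^\rho$ in every case. Since $y_{i+1}=\alpha_i+z_{i+1}$, we obtain $M\le C+\lambda\le CM^\rho$. As $\rho<1$, $M$ is bounded independently of $T$. This completes the induction on $i$.

*Step 5. Conclusion.* The state and the input are bounded on $[0,t^*)$, and each $\varphi_jz_j$ stays in a compact subset of $(-1,1)$. Suppose that $t^*<\infty$. The right side of (5) is bounded, so $y$ is uniformly continuous and has a limit at $t^*$. The limit point lies in $\Omega$, so the solution can be continued. This contradicts maximality.

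Hence $t^*=\infty$, and (9) holds because the solution stays in $\Omega$. The last assertion follows from Step 2 with $i=n$, since $M$ is bounded and $\varepsilon$ may be taken arbitrarily small. □

**Remark 1.** Under (G2) the input is bounded but the gains are not, so measurement noise would be amplified. A memoryless law cannot avoid unbounded gains. Consider $D^qy=\theta+u$ with $r=0$ and $u=U(t,y)$, where $U$ is Lipschitz in $y$ uniformly in $t$. Suppose that, for both $\theta=0$ and $\theta=1$, the input $u_\theta$ is bounded and $y\to0$. Then $u_0-u_1\to0$. However, the Laplace transform of the equation gives $\lambda\hat u_\theta(\lambda)\to-\theta$ as $\lambda\downarrow0$, a contradiction. If a nonzero tolerance is acceptable, (G1) gives any prescribed accuracy with bounded gains and no separation condition.

### 3.2. Synchronization of two Coullet systems with unknown parameters and orders

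Apply (6) to the slave (4) with $r=x_1$:

$$\alpha_1=-\varphi_1N\big(\varphi_1(y_1-x_1)\big),\qquad\alpha_2=-\varphi_2N\big(\varphi_2(y_2-\alpha_1)\big),\qquad u=-\varphi_3N\big(\varphi_3(y_3-\alpha_2)\big).\tag{21}$$

Part (iii) below is related to the known slow decay of Caputo systems (Cong et al., 2020). Here the point is that one order-independent law attains the bound, including its constant.

**Theorem 2.** Let the gains be given by (7), or by (8) if a lower bound $q_*$ is known.

(i) For every $y(0)$, the closed loop (4), (21) has a unique global solution. The signals $y$ and $u$ are bounded, and $|e_1(t)|<1/\varphi_1(t)$ for $t>0$.

(ii) If $(p_1,p_2)=(q_1,q_2)$, then $e(t)\to0$, and as $t\to\infty$

$$\begin{aligned}e_2(t)&=-e_1(0)\,\omega_{1-q_1}(t)+O(t^{-1-q_1}),\\ e_3(t)&=-e_2(0)\,\omega_{1-q_2}(t)-e_1(0)\,\omega_{1-q_1-q_2}(t)+O(t^{-1-q_1-q_2}).\end{aligned}\tag{22}$$

(iii) Let $(p_1,p_2)=(q_1,q_2)$, $j\in\{1,2\}$ and $q_j<1$. Any input for which $e(t)\to0$ gives

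$$\limsup_{t\to\infty}t^{q_j}|e_{j+1}(t)|\ge\frac{|e_j(0)|}{\Gamma(1-q_j)}.\tag{23}$$

The law (21) gives equality.

(iv) If $(p_1,p_2)\ne(q_1,q_2)$ and $x(t)$ does not converge, then no input gives $e(t)\to0$.

**Proof.** (i) By Lemma 2, $r=x_1$ satisfies (A1). So Theorem 1 applies.

(ii) Now $D^{q_1}e_1=e_2$ and $D^{q_2}e_2=e_3$, so that

$$e_1=e_1(0)+I^{q_1}e_2=e_1(0)+e_2(0)\,\omega_{1+q_1}+I^{q_1+q_2}e_3.$$

For $0<Q\le2$, let $\partial^Q=\frac{d^3}{dt^3}I^{3-Q}$ be the Riemann–Liouville derivative. For $t>0$ we obtain

$$e_2=\partial^{q_1}e_1-e_1(0)\,\omega_{1-q_1},\qquad e_3=\partial^{q_1+q_2}e_1-e_1(0)\,\omega_{1-q_1-q_2}-e_2(0)\,\omega_{1-q_2}.$$

It remains to show that $\partial^Qe_1(t)=O(t^{-1-Q})$ for $0<Q\le q_1+q_2$.

By (i), $e_1$ decays faster than every power of $t$. By Theorem 1 and Lemma 2, its norms of order less than $q_1+q_2+q_3$ on $[1,\infty)$ are finite. Fix $s\in(q_1+q_2,\,q_1+q_2+q_3)$. By (H1), $\|e_1\|_{s,[t/4,\infty)}$ also decays faster than every power of $t$.

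Let $\psi$ be smooth, equal to $1$ on $[0,1/3]$ and to $0$ on $[2/3,\infty)$. For a fixed large $t$, split $e_1=v+w$ with $v(\tau)=\psi(\tau/t)e_1(\tau)$. Since $e_1$ is integrable,

$$\partial^Qv(t)=\int_0^{2t/3}\omega_{-Q}(t-\tau)v(\tau)\,d\tau=O(t^{-1-Q}).$$

The function $w$ vanishes on $[0,t/3]$. Apply (1) to $w$ if $Q<1$, and to $w'$ if $1<Q<2$. For integer $Q$, $\partial^Q$ is an ordinary derivative. In all cases

$$|\partial^Qw(t)|\le C\|e_1\|_{s,[t/4,\infty)}.$$

This proves (22), and hence $e\to0$.

(iii) The Laplace transforms satisfy

$$\lambda^{1-q_j}\hat e_{j+1}(\lambda)=\lambda\hat e_j(\lambda)-e_j(0).$$

Since $e_j\to0$, the right side tends to $-e_j(0)$ as $\lambda\downarrow0$. If $|e_{j+1}(t)|\le Bt^{-q_j}$ for all large $t$, the upper limit of the modulus of the left side is at most $B\,\Gamma(1-q_j)$. This proves (23). Equality for (21) follows from (22).

(iv) Suppose that $e\to0$, and take any sequence $t_k\to\infty$. By Lemma 2, along a subsequence, $x(\cdot+t_k)$ and its derivative converge locally uniformly on $\mathbb R$ to a bounded function $\xi$ and to $\xi'$. Then $y(\cdot+t_k)\to\xi$ as well.

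Let $\mathcal Z$ be the space of Schwartz functions whose Fourier transform has compact support in $\mathbb R\setminus\{0\}$. On $\mathcal Z$, the Fourier multiplier $D_-^p$ with symbol $(-\mathrm i\nu)^p$ is a bijection. Its inverse is the right-sided fractional integral (Samko et al., 1993, Section 8.2). Thus, for $j=1,2$ and $\phi\in\mathcal Z$, Fubini's theorem gives

$$\int_0^\infty x_{j+1}\phi\,dt=\int_0^\infty\big(x_j-x_j(0)\big)D_-^{p_j}\phi\,dt.$$

The same identity holds for $y$, with $q_j$ in place of $p_j$. Replace $\phi$ by $\phi(\cdot-t_k)$ and let $k\to\infty$. Functions in $\mathcal Z$ have integral zero, so

$$\int_{\mathbb R}\xi_{j+1}\phi=\int_{\mathbb R}\xi_jD_-^{p_j}\phi=\int_{\mathbb R}\xi_jD_-^{q_j}\phi\qquad(j=1,2).\tag{24}$$

Choose $j$ with $p_j\ne q_j$. For $\nu\ne0$, the numbers $(-\mathrm i\nu)^{p_j}$ and $(-\mathrm i\nu)^{q_j}$ have different arguments. Hence $D_-^{p_j}-D_-^{q_j}$ maps $\mathcal Z$ onto itself, and $\xi_j$ annihilates $\mathcal Z$. By (24), all three components of $\xi$ annihilate $\mathcal Z$. Their Fourier transforms are therefore supported at the origin. Being bounded, the components are constant.

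It follows that $D^{p_l}x_l(t_k)\to0$ for $l=1,2,3$. If $p_l=1$, this is the convergence of the derivative. If $p_l<1$, it follows from (1) by dominated convergence, since $|\Delta_\tau x_l(t_k)|\le C\min\{\tau,1\}$. Thus $\xi$ is an equilibrium of (3).

Every limit point of $x(t)$ is therefore an equilibrium. The limit set is connected, and (3) has at most three equilibria. So $x(t)$ converges, contrary to the hypothesis. □

## 4. ANALYTICAL RESULT

The following cases are consequences of Theorems 1 and 2. No simulation is reported. The data of Cases 1 and 2 are adapted from (Shahiri et al., 2012):

$$a=0.8,\quad b=-1.1,\quad c=-0.45,\quad d=-1,\quad x(0)=(1,-1,0),\quad y(0)=(0.2,0.2,0.2).$$

The master is assumed to be bounded and nonconvergent, as the simulations in that paper indicate. All three cases use the same controller, namely (21) with (7) and $(\beta_1,\beta_2,\beta_3)=(0.8,0.9,1)$.

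**Case 1.** Let all six orders equal $0.9$. Then $e_1(0)=-0.8$ and $e_2(0)=1.2$. For any slave coefficients and any admissible disturbance,

$$|e_1(t)|<\frac1{\exp(t^{0.8})-1},\qquad e_2(t)=\frac{0.8\,t^{-0.9}}{\Gamma(0.1)}+O(t^{-1.9}),\qquad e_3(t)=-\frac{1.2\,t^{-0.9}}{\Gamma(0.1)}+O(t^{-1.8}).$$

No synchronizing input can reduce the leading terms of $e_2$ and $e_3$. If the orders are known to be at least $0.8$, then (8) with $(\mu_1,\mu_2,\mu_3)=(1,6,18)$ gives $|e_1(t)|<1/(e^t-1)$ instead.

**Case 2.** Let the master have order $0.95$ and the slave have order $0.9$. The bound on $e_1$ is unchanged, and $y$ and $u$ remain bounded. By Theorem 2(iv), no controller can make the whole error vector tend to zero.

**Case 3.** Replace the slave by a system of Chua–Hartley type, as used in (Li et al., 2020):

$$D^{q_1}y_1=y_2+\theta_1(y_1-y_1^3),\qquad D^{q_2}y_2=y_3+\theta_2(10y_1-y_2),\qquad D^{q_3}y_3=u-\theta_3y_2+\delta(t).$$

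The uncertainty is now unmatched. For all real $\theta_i$, all orders in $(0,1]$ and all initial states, Theorem 1 gives bounded states, a bounded input and the same bound on $y_1-x_1$.

## 5. CONCLUSION

A memoryless single-input backstepping law has been shown to give global tracking for fractional order strict-feedback systems with unknown nonlinearities and unknown orders. The input is bounded, and the error obeys a prescribed vanishing bound. For the Coullet pair, one transmitted signal suffices, and every coefficient and every order may be mismatched. With a bounded, nonconvergent master, the law achieves complete synchronization whenever any input can, and with optimal algebraic tails.

The law requires the whole slave state and known signs of the control gains, and it does not estimate the parameters. The separation condition (G2) is sufficient and is not claimed to be necessary. It remains open whether an exponential output rate can be obtained without any lower bound on the orders.
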